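\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title[A short proof of the singularity-agnostic bound]{A short proof of the singularity-agnostic Berry-Esseen bound for incomplete U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial constraint on a Gaussian covariance matrix can be tested with an incomplete U-statistic that averages about $N$ randomly selected kernel evaluations from a sample of size $n$. \citet{LS} proved a Berry-Esseen bound for this statistic that does not deteriorate near the singularities of the constraint. Their argument combines a nonuniform bound from Stein's method, moment inequalities for canonical U-statistics, and sub-Weibull concentration.

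We prove their theorem in full from the classical Berry-Esseen theorem and elementary moment estimates. Conditioning on the data turns the distribution function of the incomplete U-statistic, up to a small error, into a Lipschitz function of the complete one, after which a variance bound disposes of the degenerate part. The resulting error is $C(m)(N^{-1/2}+N^{1/2}/n)$ for a constraint of degree $m$, with no logarithmic factors. One argument covers regular and singular hypotheses, and it applies to any kernel with a finite fourth moment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\bX_1,\dots,\bX_n$ be independent $\cN_p(0,\Theta)$ vectors, where $\Theta=(\theta_{uv})$ is strictly positive definite, and let $f$ be a polynomial of degree $m\ge2$ in the entries $\theta_{uv}$, $u\le v$. Hypotheses of the type
\[
H: f(\Theta)=0
\]
are common in factor analysis and graphical modeling, the best known example being the tetrad $f(\Theta)=\theta_{14}\theta_{23}-\theta_{13}\theta_{24}$. One calls $H$ \emph{singular} when $\nabla f(\Theta)=0$ and \emph{regular} otherwise. At or near a singularity, the linear part of the usual estimator of $f(\Theta)$ no longer dominates, and the Wald statistic can be far from normal.

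\citet{SDL} proposed testing $H$ with an \emph{incomplete} U-statistic. If its computational budget $N$ is proportional to $n$, such a statistic has a normal limit in both cases \citep{Janson}. The main theorem of \citet{LS}, restated as Theorem~\ref{thm:LS} below, makes this convergence uniform in $f$ and $\Theta$. In particular, for $n\le N\le mn$ it bounds the Kolmogorov distance by $C(m)n^{-1/2}(\log(2n^m+1))^{3m}$. They call such a Berry-Esseen (B-E) bound \emph{singularity-agnostic}. Their proof develops a nonuniform B-E bound for the complete U-statistic from randomized concentration inequalities. It also needs Bernstein inequalities for all the Hoeffding projections, which rest on decoupling, the moment bounds of \citet{Adamczak} and the theory of sub-Weibull variables.

We know of no other proof of this theorem. The closest work is that of \citet{Leung}, who improved on \citet{Peng} by using Stein's method for Studentized statistics to reach the rate $n^{-1/2}$ when $N\asymp n$, for general kernels with three moments. His bound for that regime \citep[Theorem 3.3]{Leung} contains the ratio of the variance of the kernel to that of its first projection, and this ratio is unbounded near a singularity. His Theorem 3.2, refined by \citet{NZL}, covers exactly degenerate kernels, but for a nondegenerate kernel it is informative only when $N\ll n$. \citet{MA} obtain bounds from dependency graphs, for deterministic designs. The high-dimensional bounds of \citet{CK}, \citet{SCK} and \citet{SDL} have slower rates.

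\subsection{New contributions}

This note
\begin{enumerate}
\item gives a short proof of the whole theorem of \citet{LS}, in which the only substantial result quoted is the B-E theorem for independent summands, and
\item obtains from the same argument a stronger bound, with explicit constants, no logarithms and no Gaussian assumption (Theorem~\ref{thm:main}).
\end{enumerate}

Several ingredients are borrowed. Separating the sampling noise from the complete U-statistic and conditioning on the data is the approach of \citet{Janson} and \citet{CK}. That the Gaussian limit of this noise can cancel the troublesome variance ratio is the insight of \citet{LS}, who integrate their nonuniform bound against it. A related ``self-smoothing'' by Bernoulli noise is used by \citet{ZX} for network moments. Our treatment of the random denominator is the old device of writing an inequality for a ratio as a linear inequality \citep{Fieller}.

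The simplification comes from the order of the steps. We use the smoothing to discard the nonlinear part of the complete U-statistic \emph{before} making any normal approximation to it. No B-E bound or tail inequality for a complete U-statistic is then required.

\subsection{Outline and notation}

Section~\ref{sec:why} defines the statistic and explains the idea. Section~\ref{sec:main} states and proves the bounds, using two short lemmas that are verified in Section~\ref{sec:lemmas}. Section~\ref{sec:discussion} records what is left open.

We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\|Y\|_q=(\bE|Y|^q)^{1/q}$. Let $I_{n,m}$ be the set of increasing $m$-tuples from $\{1,\dots,n\}$. For a symmetric function $k$ of $m$ arguments and $\bi=(i_1,\dots,i_m)\in I_{n,m}$, put
\[
k_\bi\equiv k(\bX_{i_1},\dots,\bX_{i_m}),\qquad
U_n(k)\equiv\binom nm^{-1}\sum_{\bi\in I_{n,m}}k_\bi .
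\]
Moments of $k$ are those of $k(\bX_1,\dots,\bX_m)$. The letter $C$ stands for an absolute constant, and $C(m)$ for one that depends on $m$ alone. In the Gaussian model, all probabilities are computed under $H$.

\section{Why does a variance bound suffice?}\label{sec:why}

\subsection{The incomplete U-statistic}\label{sec:setup}

For now, let $\bX_1,\dots,\bX_n$ be independent and identically distributed in any measurable space. Let $2\le m\le n$, and let $h$ be a symmetric kernel of $m$ arguments with $\bE[h]=0$ and $0<\sigma_h^2\equiv\bE[h^2]<\infty$. Given a budget $1\le N\le\binom nm$, draw independent Bernoulli variables $(Z_\bi)_{\bi\in I_{n,m}}$, independently of the data, with success probability $\rho\equiv N/\binom nm$. The incomplete U-statistic is
\[
U'_{n,N}\equiv\frac1{\hat N}\sum_{\bi\in I_{n,m}}Z_\bi h_\bi,
\qquad \hat N\equiv\sum_{\bi\in I_{n,m}}Z_\bi,
\]
with an arbitrary value when $\hat N=0$. Define
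\[
g(\bx)\equiv\bE[h(\bx,\bX_2,\dots,\bX_m)],\qquad
\sigma_g^2\equiv\bE[g^2],\qquad
\sigma^2\equiv m^2\sigma_g^2+\frac nN\sigma_h^2 .
\]
The quantity to be bounded is
\[
\Delta\equiv\sup_{z\in\bR}|F(z)-\Phi(z)|,
\qquad\text{where}\quad
F(z)\equiv P\bigg(\frac{\sqrt n\,U'_{n,N}}{\sigma}\le z\bigg).
\]

\subsection{The kernel for $H$}\label{sec:kernel}

In the Gaussian model, the kernel used by \citet{SDL} and \citet{LS} is obtained as follows. In each monomial $\theta_{u_1v_1}\cdots\theta_{u_rv_r}$ of $f$, replace the $j$-th factor by the product of coordinates $u_j$ and $v_j$ of $\bx_j\in\bR^p$. Then average over the permutations of $\bx_1,\dots,\bx_m$. The resulting $h$ is unbiased for $f(\Theta)$ at every $\Theta$, so it is centered under $H$. As polynomials, $h$ has degree at most $2m$ and $g$ has degree at most $2$.

We also have $\sigma_h>0$. Otherwise $h$ would be the zero polynomial, since the data have a positive density. By unbiasedness, $f$ would then vanish on the open set of positive definite matrices, and hence identically.

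Beyond this, normality of the data enters only through the following form of the inequality of \citet{Bonami}. Its standard proof is recalled in Appendix~\ref{app:bonami}.

\begin{lemma}[Fourth moment of a Gaussian polynomial]\label{lem:bonami}
If $Q$ is a polynomial of degree at most $d$ in jointly normal variables, then $\bE[Q^4]\le9^d(\bE[Q^2])^2$.
\end{lemma}

\subsection{Smoothing before linearizing}

Write $U_n\equiv U_n(h)$ for the complete U-statistic, and
\[
L_n\equiv\frac mn\sum_{j=1}^n g(\bX_j)
\]
for its linear part. The remainder $U_n-L_n$ is of order at most $\sigma_h/n$. A B-E bound for $U_n$ has to compare this with the spread of $L_n$, which is $m\sigma_g/\sqrt n$. That comparison produces the ratio $\sigma_h/\sigma_g$, and $\sigma_g$ vanishes at a singularity.

Given the data, however, $U'_{n,N}$ is nearly normal with mean $U_n$ and standard deviation $\sigma_h/\sqrt N$. The probability that $U'_{n,N}\le t$ is therefore close to $\bE[\Phi(\sqrt N(t-U_n)/\sigma_h)]$. Since $\Phi$ is Lipschitz, replacing $U_n$ by $L_n$ in this expectation costs only $O(\sqrt N/n)$, whatever the value of $\sigma_g$. The next section makes this precise.

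\section{A logarithm-free Berry-Esseen bound for $U'_{n,N}$}\label{sec:main}

\begin{theorem}[B-E bound for $U'_{n,N}$]\label{thm:main}
In the setting of Section~\ref{sec:setup}, let
\[
\delta\equiv\frac1{\sqrt N}+\frac{m^2\sqrt N}{n}.
\]
\begin{enumerate}
\item[(i)] (General kernel) If $\kappa\equiv\bE[h^4]/\sigma_h^4<\infty$, then
\[
\Delta\le29\,\kappa\,\delta+\gamma,
\qquad\text{where}\quad
\gamma\equiv\frac{m^3\,\bE[|g|^3]}{\sigma^3\sqrt n}.
\]
\item[(ii)] (Gaussian polynomial constraint) For the kernel of Section~\ref{sec:kernel}, under $H$,
\begin{equation}\label{eq:gauss}
\Delta\le K_m\bigg(\frac1{\sqrt N}+\frac{\sqrt N}{n}\bigg),
\qquad\text{where}\quad K_m\equiv30\,m^2\,81^m .
\end{equation}
\end{enumerate}
\end{theorem}

Part (ii) implies the theorem we set out to reprove.

\begin{theorem}[{\citealp[Theorem 3.1]{LS}}]\label{thm:LS}
Take the kernel of Section~\ref{sec:kernel}, and suppose that $H$ holds, $\log n\le N$ and $2m<n$. Then
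\begin{equation}\label{eq:LS}
\Delta\le\frac C{\sqrt N}\bigg\{\frac{\sqrt{1-3\rho+3\rho^2}}{1-\rho}+\log n\bigg\}+\frac{C(m)}{\sqrt n}+\mathfrak R,
\end{equation}
where $\mathfrak R\ge0$ satisfies
\begin{align}
\mathfrak R&\le C(m)\sum_{r=2}^m\frac{\sqrt N(\log(2n^r+1))^{3r}}{\sqrt{(1-\rho)n^r}}
+C\bigg(\frac\rho{1-\rho}+\frac1{\sqrt n}\bigg)
&&\text{if }\sigma_g\ne0,\label{eq:Rreg}\\
\mathfrak R&\le\frac{C(m)\sqrt N(\log(2n^m+1))^{3m}}{n\sqrt{1-\rho}}+\frac{C\rho}{1-\rho}
&&\text{if }\sigma_g=0.\label{eq:Rsing}
\end{align}
If also $n\le N\le mn$ and $2m+1<n$, then for every value of $\sigma_g$,
\begin{equation}\label{eq:overall}
\Delta\le\frac{C(m)(\log(2n^m+1))^{3m}}{\sqrt n}.
\end{equation}
\end{theorem}

Two comments compare the statements.
\begin{enumerate}
\item[(a)] For $n\le N\le mn$, the bound \eqref{eq:gauss} gives
\begin{equation}\label{eq:rootn}
\Delta\le\frac{K_m(1+\sqrt m)}{\sqrt n}.
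\end{equation}
This is the classical rate for independent summands, and it holds uniformly in $f$, $\Theta$ and the dimension $p$.

\item[(b)] For any kernel, $\bE[|g|^3]\le\bE[|h|^3]$ and $\sigma^2\ge n\sigma_h^2/N$, so that $\gamma\le m^3\kappa^{3/4}(N/n)^{3/2}n^{-1/2}$. Part (i) thus gives $\Delta\le C(m)\kappa/\sqrt n$ for $n\le N\le mn$. The Gaussian assumption, whose relaxation is raised in \citet[Section 5.1]{LS}, can therefore be replaced by a bound on the kurtosis of $h$.
\end{enumerate}

We use the B-E theorem \citep{Berry,Esseen} with the constant of \citet{Shevtsova}. Let $S=\sum_j\xi_j$ be a finite sum of independent centered variables, and put $v=\sum_j\bE[\xi_j^2]$ and $\beta=\sum_j\bE[|\xi_j|^3]<\infty$. If $v>0$, then
\begin{equation}\label{eq:BE}
\sup_{x\in\bR}\big|P(S\le x)-\Phi(x/\sqrt v)\big|\le0.56\,\beta/v^{3/2}.
\end{equation}
The first lemma is a version of \eqref{eq:BE} without $v$ in a denominator, so that it can be averaged when $v$ is random. The second is a crude form of the variance bounds of \citet{Hoeffding}; see \citet{NZL} for sharp constants.

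\begin{lemma}[B-E bound with inexact variance]\label{lem:BE}
With $S$, $v\ge0$ and $\beta$ as above,
\[
\sup_{x\in\bR}|P(S\le x)-\Phi(x)|\le2\beta+2|v-1|.
\]
\end{lemma}

\begin{lemma}[Variance of a U-statistic]\label{lem:var}
Let $k$ be a centered, square-integrable, symmetric kernel of $m$ arguments. Then
\begin{enumerate}
\item[(i)] $\|U_n(k)\|_2\le(m/\sqrt n)\|k\|_2$;
\item[(ii)] $\|U_n(k)\|_2\le(m^2/n)\|k\|_2$ if $\bE[k(\bX_1,\dots,\bX_m)\mid\bX_1]=0$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Rescale $h$ so that $\sigma_h=1$; then $\sigma_g\le1$ by Jensen's inequality. As $\kappa\ge1$, we may assume $\delta\le1$. Fix $z$ with $|z|\le N^{1/4}$, and let $t\equiv z\sigma/\sqrt n$. All the small quantities in the proof are controlled by $\delta$:
\begin{equation}\label{eq:small}
t^2\le\sqrt N\bigg(\frac{m^2}n+\frac1N\bigg)=\delta,\qquad
\rho\le\frac{Nm^2}{n^2}\le\delta^2\le\delta,\qquad
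\frac m{\sqrt n}\le\frac\delta2 .
\end{equation}
The second estimate uses $\binom nm\ge(n/m)^m\ge(n/m)^2$, and the third is the arithmetic-geometric mean inequality. We have $|F(z)-\Phi(z)|\le\varepsilon_1+\varepsilon_2+\varepsilon_3$, where
\begin{align*}
\varepsilon_1&\equiv\big|P(U'_{n,N}\le t)-\bE[\Phi(\sqrt N(t-U_n))]\big|,\\
\varepsilon_2&\equiv\big|\bE[\Phi(\sqrt N(t-U_n))]-\bE[\Phi(\sqrt N(t-L_n))]\big|,\\
\varepsilon_3&\equiv\big|\bE[\Phi(\sqrt N(t-L_n))]-\Phi(z)\big|.
\end{align*}

\subsubsection{Bound on $\varepsilon_1$}

Let $k\equiv h-t$ and $S\equiv N^{-1/2}\sum_\bi(Z_\bi-\rho)k_\bi$. The event $\{\hat N=0\}$ has probability at most $e^{-N}\le\delta$, and outside it
\begin{equation}\label{eq:linear}
U'_{n,N}\le t
\iff\sum_\bi Z_\bi k_\bi\le0
\iff S\le\sqrt N(t-U_n).
\end{equation}
Given the data, the last threshold is a constant and $S$ is a sum of independent centered variables. Since $\bE[|Z_\bi-\rho|^3]\le\bE[(Z_\bi-\rho)^2]=\rho(1-\rho)$, the conditional values of $v$ and $\beta$ satisfy
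\[
v=(1-\rho)U_n(k^2),\qquad\beta\le N^{-1/2}U_n(|k|^3).
\]
From $|t|\le1$ we get $\|k\|_4\le2\kappa^{1/4}$, and so $\bE[\beta]\le8\kappa\delta$. Next, $\bE[k^2]=1+t^2\le2$ and
\[
v-1=\big(U_n(k^2)-\bE[k^2]\big)+t^2-\rho\,U_n(k^2).
\]
Lemma~\ref{lem:var}(i) for the kernel $k^2-\bE[k^2]$, together with \eqref{eq:small}, gives
\[
\bE[|v-1|]\le\frac m{\sqrt n}\|k\|_4^2+t^2+2\rho\le5\kappa\delta .
\]
Now apply Lemma~\ref{lem:BE} to the last event in \eqref{eq:linear}, conditionally on the data, and take expectations:
\[
\varepsilon_1\le\delta+2\,\bE[\beta]+2\,\bE[|v-1|]\le27\kappa\delta .
\]

\subsubsection{Bound on $\varepsilon_2$}

We have $U_n-L_n=U_n(\bar h)$ for the kernel
\[
\bar h(\bx_1,\dots,\bx_m)\equiv h(\bx_1,\dots,\bx_m)-\sum_{j=1}^mg(\bx_j),
\]
which satisfies $\bE[\bar h\mid\bX_1]=0$ and $\bE[\bar h^2]=1-m\sigma_g^2\le1$. Because $\Phi$ is $1$-Lipschitz, Lemma~\ref{lem:var}(ii) gives
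\[
\varepsilon_2\le\sqrt N\,\|U_n(\bar h)\|_2\le\frac{m^2\sqrt N}n\le\delta .
\]

\subsubsection{Bound on $\varepsilon_3$}

Let $G\sim\cN(0,1)$ be independent of the data. Then
\[
\bE[\Phi(\sqrt N(t-L_n))]
=P\bigg(\frac{\sqrt n\,G}{\sigma\sqrt N}+\sum_{j=1}^n\frac{m\,g(\bX_j)}{\sigma\sqrt n}\le z\bigg).
\]
The variable on the right has variance $1$, by the definition of $\sigma$. The third absolute moments of its last $n$ summands add up to $\gamma$. Its Gaussian summand can be split into $\ell$ independent, identically distributed normal pieces, whose third absolute moments add up to $O(\ell^{-1/2})$. Applying \eqref{eq:BE} and letting $\ell\to\infty$ gives $\varepsilon_3\le\gamma$.

\subsubsection{Overall bound}

We have shown that $|F(z)-\Phi(z)|\le28\kappa\delta+\gamma$ for $|z|\le z_0\equiv N^{1/4}$. By Chebyshev's inequality, $1-\Phi(z_0)\le z_0^{-2}\le\delta$. Hence, by monotonicity, $F(z)$ and $\Phi(z)$ both lie in $[1-29\kappa\delta-\gamma,\,1]$ for $z>z_0$. In the same way, both lie in $[0,\,29\kappa\delta+\gamma]$ for $z<-z_0$. \qed

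\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Lemma~\ref{lem:bonami} gives $\kappa\le81^m$ and $\bE[|g|^3]\le\|g\|_2\|g\|_4^2\le9\sigma_g^3$. Since $m\sigma_g\le\sigma$, it follows that $\gamma\le9/\sqrt n\le9\delta$. Part (i) now yields $\Delta\le30\cdot81^m\delta$, which implies \eqref{eq:gauss}. \qed

\subsection{Proof of Theorem~\ref{thm:LS}}

Assume $\rho<1$, as otherwise \eqref{eq:LS} is vacuous. Set $\mathfrak R\equiv K_m\sqrt N/n$. With $C(m)=K_m$, this is at most the $r=2$ term of \eqref{eq:Rreg}, and at most the first term of \eqref{eq:Rsing}.

It remains to account for the absolute constant in front of $N^{-1/2}$ in \eqref{eq:LS}. If $\log n\ge K_m$, then \eqref{eq:gauss} gives $\Delta\le(\log n)/\sqrt N+\mathfrak R$. If $\log n<K_m$, then $\Delta\le1\le e^{K_m/2}/\sqrt n$. In either case \eqref{eq:LS} holds, with $C=1$ and $C(m)=e^{K_m/2}$. Finally, \eqref{eq:overall} follows from \eqref{eq:rootn}. \qed

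\section{Proofs of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:BE}]
If $v<1/2$, the right side exceeds $1$. If $v\ge1/2$, then \eqref{eq:BE} gives $|P(S\le x)-\Phi(x/\sqrt v)|\le2\beta$. The derivative of $w\mapsto\Phi(x/\sqrt w)$ equals $-y\phi(y)/(2w)$ with $y=x/\sqrt w$, and has absolute value at most $1$ for $w\ge1/2$. Therefore $|\Phi(x/\sqrt v)-\Phi(x)|\le|v-1|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $r=1$ in case (i) and $r=2$ in case (ii). The moment $\bE[U_n(k)^2]$ is the average of $\bE[k_\bi k_\bj]$ over all $\bi,\bj\in I_{n,m}$, and each term is at most $\|k\|_2^2$. Suppose $\bi$ and $\bj$ share fewer than $r$ indices. Given the shared observation, if there is one, $k_\bi$ and $k_\bj$ are then independent and centered, so the term vanishes.

A fixed $\bi$ has at most $m^r$ subsets of size $r$, and each of them is contained in a fraction $\binom mr/\binom nr\le(m/n)^r$ of the tuples $\bj$. Hence $\bE[U_n(k)^2]\le(m^2/n)^r\|k\|_2^2$.
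\end{proof}

\section{Discussion}\label{sec:discussion}

The proof attributes the singularity-agnostic behavior of $U'_{n,N}$ to a comparison of two scales. Sampling noise of size $\sigma_h/\sqrt N$ hides a degenerate remainder of size $\sigma_h/n$ whenever $N\ll n^2$. Some questions are not addressed here.

\subsection{Moments and large budgets}

We assume four moments so that Lemma~\ref{lem:var} applies to the conditional variance. This costs nothing for Gaussian polynomials, but it means that Theorem~\ref{thm:main} does not contain the third-moment results of \citet{Leung}. We have not optimized the dependence on $m$, and we do not claim that the term $\sqrt N/n$ is sharp when $N\gg n$.

\subsection{Studentization and several constraints}

Like Theorem~\ref{thm:LS}, our bound concerns a single constraint and the true variance $\sigma^2$. The Studentized and multivariate problems posed in \citet[Sections 5.2 and 5.3]{LS} need further arguments.

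\appendix

\section{Proof of Lemma~\ref{lem:bonami}}\label{app:bonami}

We follow the usual induction; see \citet[Section 9.1]{ODonnell}. First let $Q$ be a polynomial of degree at most $d$ in independent uniform signs $s_1,\dots,s_q$. Since $s_j^2=1$, we may take $Q$ multilinear. We induct on $q$, for all $d$ at once, constant polynomials being trivial. Write $Q=A+s_qB$, where $A$ and $B$ do not involve $s_q$ and have degrees at most $d$ and $d-1$. With $a=\bE[A^2]$ and $b=\bE[B^2]$ we have $\bE[Q^2]=a+b$. The Cauchy-Schwarz inequality and the induction hypothesis give
\begin{align*}
\bE[Q^4]&=\bE[A^4]+6\,\bE[A^2B^2]+\bE[B^4]\\
&\le9^da^2+6\cdot3^{2d-1}ab+9^{d-1}b^2\le9^d(a+b)^2 .
\end{align*}

In the Gaussian case, express $Q$ as a polynomial of degree at most $d$ in independent standard normal variables. Replace each of these by $\ell^{-1/2}$ times a sum of $\ell$ fresh signs, which does not raise the degree. Every moment of such a normalized sum converges to the corresponding normal moment, so the inequality passes to the limit $\ell\to\infty$. \qed

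\begin{thebibliography}{18}

\bibitem[Adamczak(2006)]{Adamczak}
R.~Adamczak.
Moment inequalities for $U$-statistics.
\emph{Ann. Probab.}, 34(6):2288--2314, 2006.

\bibitem[Berry(1941)]{Berry}
A.~C. Berry.
The accuracy of the Gaussian approximation to the sum of independent variates.
\emph{Trans. Amer. Math. Soc.}, 49:122--136, 1941.

\bibitem[Bonami(1970)]{Bonami}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem[Chen and Kato(2019)]{CK}
X.~Chen and K.~Kato.
Randomized incomplete $U$-statistics in high dimensions.
\emph{Ann. Statist.}, 47(6):3127--3156, 2019.

\bibitem[Esseen(1942)]{Esseen}
C.-G. Esseen.
On the Liapunoff limit of error in the theory of probability.
\emph{Ark. Mat. Astron. Fys.}, A28(9):1--19, 1942.

\bibitem[Fieller(1932)]{Fieller}
E.~C. Fieller.
The distribution of the index in a normal bivariate population.
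\emph{Biometrika}, 24:428--440, 1932.

\bibitem[Hoeffding(1948)]{Hoeffding}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19(3):293--325, 1948.

\bibitem[Janson(1984)]{Janson}
S.~Janson.
The asymptotic distributions of incomplete $U$-statistics.
\emph{Z. Wahrsch. Verw. Gebiete}, 66(4):495--505, 1984.

\bibitem[Leung(2026)]{Leung}
D.~Leung.
Berry-Esseen theorems for the asymptotic normality of incomplete U-statistics with Bernoulli sampling.
\emph{Electron. J. Probab.}, 2026. arXiv:2406.05394.

\bibitem[Leung and Sturma(2024)]{LS}
D.~Leung and N.~Sturma.
Singularity-agnostic incomplete U-statistics for testing polynomial constraints in Gaussian covariance matrices.
arXiv:2401.02112, 2024.

\bibitem[Miglioli and Awan(2025)]{MA}
C.~Miglioli and J.~Awan.
Incomplete U-statistics of equireplicate designs: Berry-Esseen bound and efficient construction.
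arXiv:2510.20755, 2025.

\bibitem[Nikoo et~al.(2026)]{NZL}
K.~Nikoo, L.~Zhang, and D.~Leung.
Sharp upper and lower bounds on the variance of U-statistics.
arXiv:2611.01690, 2026.

\bibitem[O'Donnell(2014)]{ODonnell}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Peng et~al.(2022)]{Peng}
W.~Peng, T.~Coleman, and L.~Mentch.
Rates of convergence for random forests via generalized U-statistics.
\emph{Electron. J. Stat.}, 16(1):232--292, 2022.

\bibitem[Shevtsova(2010)]{Shevtsova}
I.~G. Shevtsova.
An improvement of convergence rate estimates in the Lyapunov theorem.
\emph{Dokl. Math.}, 82(3):862--864, 2010.

\bibitem[Song et~al.(2019)]{SCK}
Y.~Song, X.~Chen, and K.~Kato.
Approximating high-dimensional infinite-order $U$-statistics: statistical and computational guarantees.
\emph{Electron. J. Stat.}, 13(2):4794--4848, 2019.

\bibitem[Sturma et~al.(2024)]{SDL}
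N.~Sturma, M.~Drton, and D.~Leung.
Testing many constraints in possibly irregular models using incomplete U-statistics.
\emph{J. R. Stat. Soc. Ser. B}, 86:987--1012, 2024.

\bibitem[Zhang and Xia(2022)]{ZX}
Y.~Zhang and D.~Xia.
Edgeworth expansions for network moments.
\emph{Ann. Statist.}, 50(2):726--753, 2022.

\end{thebibliography}

\end{document}
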